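\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools,stmaryrd}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
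\title{Ultrafilters with the same Boolean ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ultrafilter over a set is determined by its ultrapowers up to Rudin-Keisler equivalence. We prove in ZFC that this fails on the Cohen algebra, on the random algebra, and on every non-atomic complete c.c.c.\ algebra of $\pi$-weight at most $\aleph_1$. Each of these carries $2^{\aleph_0}$ ultrafilters with the same Boolean ultrapowers and the same Tukey type, none of which is the preimage of another under a complete homomorphism. If $\dd=2^{\aleph_0}$, then on the Cohen and random algebras they can instead be made pairwise Tukey-incomparable. For these two algebras, this answers two questions of Brendle and Parente. The method also gives, in ZFC, an ultrafilter on either algebra modulo which any two elementarily equivalent countable structures have isomorphic ultrapowers. By a theorem of Shelah, this cannot be proved for $\mathcal{P}(\omega)$.
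\end{abstract}
\maketitle

\section{Introduction}

An ultrafilter over a set can be recovered from the ultrapowers it produces. Indeed, Blass \cite{blass} showed that $U\le_\mathrm{RK}V$ exactly when each ultrapower by $U$ embeds elementarily into the corresponding ultrapower by $V$. On a complete Boolean algebra, the two sides of this equivalence lead to two orderings. The M-ordering of Murakami \cite{murakami} compares ultrafilters through complete homomorphisms, while the JPR-ordering of Jipsen, Pinus, and Rose \cite{jpr} compares their Boolean ultrapowers.

Brendle and Parente \cite{bp:ord} separated the two orderings under the Continuum Hypothesis. They obtained a pair of JPR-equivalent, M-incomparable ultrafilters on every non-atomic complete c.c.c.\ algebra with at most $\aleph_1$ complete homomorphisms into its relative algebras, and a pair of JPR-equivalent, Tukey-incomparable ultrafilters on the Cohen algebra. They asked whether CH can be removed from the first result, and whether it can be relaxed to $\dd=2^{\aleph_0}$ in the second \cite[Questions 4.7 and 5.9]{bp:ord}. Their recursions keep two filters isomorphic along a single maximal antichain, and depend on every stage being countable. Our approach, set up in Section \ref{sec:ultrapowers}, is to build one ultrafilter on a product of copies of the algebra, modulo which every name on one copy is equal to a name on any other.

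Section \ref{sec:m} contains the main theorem. In ZFC, we find $2^{\aleph_0}$ pairwise M-incomparable ultrafilters whose Boolean ultrapowers are isomorphic, and not just embeddable into each other. They are also Tukey-equivalent, so the M-ordering is strictly stronger than the conjunction of the JPR-ordering and Tukey reducibility. The theorem applies to the Cohen and random algebras and to all non-atomic complete c.c.c.\ algebras of $\pi$-weight at most $\aleph_1$, with no bound on the number of homomorphisms. It therefore contains \cite[Theorem 4.6]{bp:ord}. We do not know whether it holds for every non-atomic complete c.c.c.\ algebra of size $2^{\aleph_0}$.

In Section \ref{sec:tukey} we answer the second question affirmatively, again with $2^{\aleph_0}$ ultrafilters and isomorphic ultrapowers. The proof also covers the random algebra, on which even a single ultrafilter of non-maximal Tukey type was constructed in \cite{bp:comb} only from $\Diamond$.

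The last section concerns the Keisler-Shelah theorem. Under CH, elementarily equivalent countable structures have isomorphic ultrapowers over $\omega$, by Keisler \cite{keisler}. In ZFC one may use a larger index set \cite{shelah:iso} or a suitably chosen Boolean algebra \cite{mansfield}. Shelah \cite{shelah:vive} showed that $\omega$ consistently does not suffice; see also \cite{gs,goto}. We show that the Cohen algebra and the random algebra always do, and that one ultrafilter serves all pairs of structures.

\section{Boolean ultrapowers}\label{sec:ultrapowers}

Throughout, $\B$ is an infinite complete c.c.c.\ Boolean algebra and $\cc=2^{\aleph_0}$. We write $\B^+$ for the set of non-zero elements, $\B\rest b$ for the relative algebra below $b$, and $\Part(\B)$ for the set of maximal antichains. An \emph{extension} of $p$ is a non-zero element below $p$. The \emph{$\pi$-weight} of $\B$ is the least size of a dense subset. The Cohen and random algebras are denoted by $\C_\omega$ and $\B_\omega$.

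For a set $M$, an \emph{$M$-valued name} is a family $\tau=\langle\bv{\tau=a}\mid a\in M\rangle$ of pairwise disjoint elements of $\B$ with supremum $1$. A \emph{name} is an $\omega$-valued name; if $|\B|=\cc$, there are $\cc$ of them. We let $\bv{\tau\in X}=\bigvee_{a\in X}\bv{\tau=a}$ and, for a function $f$, define $f(\tau)$ by $\bv{f(\tau)=a}=\bv{\tau\in f^{-1}\{a\}}$. By the c.c.c., every $M$-valued name has the form $f(\tau)$ for a name $\tau$ and some $f\colon\omega\to M$. An element $p\in\B^+$ \emph{decides} $\tau$, with value $n$, if $p\le\bv{\tau=n}$.

If $\M$ is a structure with universe $M$, let
\[
\bv{\M\models\varphi(\tau_1,\dots,\tau_n)}=\bigvee\bigl\{\bv{\tau_1=a_1}\wedge\dots\wedge\bv{\tau_n=a_n}\bigm|\M\models\varphi(a_1,\dots,a_n)\bigr\}.
\]
The \emph{Boolean ultrapower} $\M^\B/U$ by an ultrafilter $U$ consists of the $M$-valued names modulo the relation $\bv{\sigma=\tau}\in U$. An atomic formula holds in it when its Boolean value lies in $U$. This definition makes sense for any complete Boolean algebra.

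\begin{definition}\label{def:orders}
Let $U$ and $V$ be ultrafilters on $\B$.
\begin{enumerate}
\item (Murakami \cite{murakami}) $U\le_\mathrm{M}V$ means that $U=h^{-1}[V]$ for some $v\in V$ and some complete homomorphism $h\colon\B\to\B\rest v$.
\item (Jipsen, Pinus, and Rose \cite{jpr}) $U\le_\mathrm{JPR}V$ means that one can assign to each $A\in\Part(\B)$ some $g(A)\in\Part(\B)$ and $f_A\colon g(A)\to A$ so that $\bigvee X\in U\iff\bigvee f_A^{-1}[X]\in V$ for all $X\subseteq A$ and, whenever $A'$ refines $A$,
\[
\bigvee\{a\wedge a'\mid a\in g(A),\ a'\in g(A'),\ f_{A'}(a')\le f_A(a)\}\in V.
\]
\item $U\le_\mathrm{T}V$ means that there are $f\colon U\to V$ and $g\colon V\to U$ such that $v\le f(u)$ implies $g(v)\le u$.
\item $U\cong V$ means that $\M^\B/U$ and $\M^\B/V$ are isomorphic for every structure $\M$.
\end{enumerate}
\end{definition}

The first relation implies the second and the third \cite[Section 2]{bp:ord}. If $|\B|=\cc$, then $U$ is \emph{Tukey-maximal} if it contains a family $\langle b_\alpha\mid\alpha<\cc\rangle$ no infinite subfamily of which has its infimum in $U$. All such ultrafilters are Tukey-equivalent, and by Isbell \cite{isbell} there is one over $\omega$.

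The next lemma is a special case of \cite[Theorem 2.4]{jpr}.

\begin{lemma}\label{lem:jpr}
If $U\cong V$, then $U\equiv_\mathrm{JPR}V$.
\end{lemma}
\begin{proof}
Let $\M$ be $\B$ with its ordering and a predicate for each subset, and fix an isomorphism $\M^\B/U\to\M^\B/V$. For $A\in\Part(\B)$, let $\tau_A$ be the $A$-valued name with $\bv{\tau_A=a}=a$, and let $\sigma_A$ represent its image. Since $\bv{\sigma_A\in A}\in V$, we may take $\sigma_A$ to be $A$-valued. Let $g(A)$ consist of the non-zero elements $\bv{\sigma_A=a}$, and let $f_A(\bv{\sigma_A=a})=a$. For $X\subseteq A$ we have $\bigvee X=\bv{\tau_A\in X}$ and $\bigvee f_A^{-1}[X]=\bv{\sigma_A\in X}$, which gives the first requirement. If $A'$ refines $A$, then $\bv{\tau_{A'}\le\tau_A}=1$, so $\bv{\sigma_{A'}\le\sigma_A}\in V$, which is the second. The other inequality is symmetric.
\end{proof}

Let $I={}^\omega2$. A \emph{box} is a sequence $p=\langle p_i\mid i\in I\rangle$ in $\B^+$ with $p_i=1$ for all but finitely many $i$. Let $\D$ be the Boolean completion of the set of boxes, ordered coordinatewise. Each $i\in I$ gives a complete embedding $b\mapsto b^i$ of $\B$ into $\D$, which sends a name $\tau$ to a name $\tau^i$. For an ultrafilter $W$ on $\D$, let $W_i=\{b\in\B\mid b^i\in W\}$.

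\begin{definition}
An ultrafilter $W$ on $\D$ is a \emph{coupling} if, for all distinct $i,j\in I$ and every name $\tau$, there is a name $\sigma$ with $\bv{\sigma^i=\tau^j}\in W$.
\end{definition}

\begin{lemma}\label{lem:coupling}
If $W$ is a coupling, then $W_i\cong W_j$ for all $i,j\in I$.
\end{lemma}
\begin{proof}
Complete embeddings preserve Boolean values of formulas, so $\tau\mapsto\tau^i$ induces an embedding $\M^\B/W_i\to\M^\D/W$. Its range consists of the classes of the names $f(\tau)^i$ with $f\colon\omega\to M$. If $\bv{\sigma^i=\tau^j}\in W$, then $\bv{f(\sigma)^i=f(\tau)^j}\in W$. Hence the range does not depend on $i$.
\end{proof}

To build couplings, we need names whose value can still be chosen after other information has been fixed. Say that $b$ \emph{splits} $E\subseteq\B$ if every non-zero $a\in E$ meets both $b$ and $\neg b$. A name $y$ is \emph{free over} $E$ if every non-zero $a\in E$ meets $\bv{y=m}$ for every $m<\omega$.

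\begin{lemma}\label{lem:free}
Let $E_0\subseteq E_1\subseteq\cdots$ be subalgebras of $\B$ such that each $E_m$ is split by some $b_m\in E_{m+1}$. Then there is a name free over $E_0$.
\end{lemma}
\begin{proof}
The elements $c_m=b_m\wedge\bigwedge_{k<m}\neg b_k$ are pairwise disjoint. If $a\in E_0$ is non-zero, then by induction $a\wedge\bigwedge_{k<m}\neg b_k$ is a non-zero member of $E_m$, so $a$ meets $c_m$. Let $\bv{y=m}=c_m$ for $m>0$ and $\bv{y=0}=\neg\bigvee_{m>0}c_m$.
\end{proof}

In particular, in an atomless algebra there is a free name over each finite subalgebra. For the random algebra we rely on the following, where $\Null$ is the null ideal.

\begin{proposition}[Cicho\'n, Kamburelis, and Pawlikowski \cite{ckp}; Burke \cite{burke}]\label{prop:burke}
The $\pi$-weight of $\B_\omega$ is $\cof(\Null)$, and every subset of $\B_\omega$ of size less than $\cof(\Null)$ is split by some element.
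\end{proposition}

Given an infinite maximal antichain $\{e_n\mid n<\omega\}$ and names $y_n$, their \emph{mixture} $z=\sum_ne_ny_n$ is defined by $\bv{z=m}=\bigvee_n(e_n\wedge\bv{y_n=m})$.

Finally, we fix an independent family of functions in the manner of Engelking and Kar{\l}owicz \cite{ek}, so that one name can carry the values of many others. Let $\langle u_m\mid m<\omega\rangle$ list all functions ${}^k2\to\omega$, for all $k<\omega$. For $r\in{}^\omega2$, define $f_r\colon\omega\to\omega$ by $f_r(m)=u_m(r\rest k)$, where ${}^k2$ is the domain of $u_m$. For $N<\omega$, choose $K(N)<\omega$ such that every function ${}^N2\to N$ is $u_m$ for some $m<K(N)$, and let $K(\omega)=\omega$. Then, for every $N\le\omega$:
\begin{equation}\label{eq:indep}
\parbox{0.85\linewidth}{if $r_1\rest N,\dots,r_l\rest N$ are distinct and $n_1,\dots,n_l<N$, there is $m<K(N)$ such that $f_{r_t}(m)=n_t$ for $t=1,\dots,l$.}
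\end{equation}

\section{M-incomparable ultrafilters in ZFC}\label{sec:m}

The obstacle to building a coupling is circularity: the name which copies $\tau$ has to be copied in its turn. We avoid it by ranking the names, so that any finitely many requirements can be met one rank at a time. Homomorphisms will be defeated by requirements of the same kind, as in Kunen's construction of incomparable ultrafilters \cite{kunen}, but without being enumerated.

If $h\colon\B\to\B\rest v$ is a complete homomorphism and $z$ is a name, let $h(z)$ be the name with $\bv{h(z)=m}=h(\bv{z=m})$ for $m>0$ and $\bv{h(z)=0}=h(\bv{z=0})\vee\neg v$. Thus $h(\bv{z\in X})=v\wedge\bv{h(z)\in X}$ for all $X\subseteq\omega$.

\begin{definition}\label{def:schedule}
A \emph{schedule} for $\B$ consists of a set of ordinals $\Lambda$, partitioned into sets $\Lambda_n$ for $n<\omega$, together with a name $z_\xi$ and a set of names $\T_\xi$ for each $\xi\in\Lambda$, subject to two conditions.
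\begin{enumerate}
\item[(S1)] Let $\xi_1<\dots<\xi_l$ be in $\Lambda$, let $T_s\subseteq\T_{\xi_s}$ be finite for $1\le s\le l$, and let $N_0<\omega$. Then there are non-empty sets $P_0,\dots,P_l\subseteq\B^+$ and $N_1,\dots,N_l\in[N_0,\omega]$ such that, for $1\le s\le l$, every $p\in P_{s-1}$ has
\begin{enumerate}
\item[(a)] an extension in $P_s$ deciding all names in $T_s$, with values less than $N_s$;
\item[(b)] for each $m<K(N_s)$, an extension in $P_s$ below $\bv{z_{\xi_s}=m}$.
\end{enumerate}
\item[(S2)] Let $n<\omega$. Every name belongs to $\T_\xi$ for some $\xi\in\Lambda_n$. For every $v\in\B^+$ and every complete homomorphism $h\colon\B\to\B\rest v$, there is $\xi\in\Lambda_n$ with $h(z_\xi)\in\T_\xi$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:schedule}
If $|\B|=\cc$ and $\B$ has a schedule, then there is a coupling $W$ such that the ultrafilters $W_i$ are Tukey-maximal and pairwise M-incomparable.
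\end{proposition}
\begin{proof}
Enumerate the clopen subsets of $I$ as $\langle C_n\mid n<\omega\rangle$, and write $C(\xi)=C_n$ for $\xi\in\Lambda_n$. Choose pairwise distinct elements $r_*$ and $r(j,\tau,\varepsilon)$ of ${}^\omega2$, where $j\in I$, $\tau$ is a name, and $\varepsilon<2$. Fix a Tukey-maximal ultrafilter $Z$ over $\omega$. For all $\xi\in\Lambda$, $i\in C(\xi)$, $j\notin C(\xi)$, and $\tau\in\T_\xi$, consider the following elements of $\D$, which we call \emph{requirements}:
\begin{enumerate}
\item\label{req:copy} $\bv{f_r(z_\xi)^i=\tau^j}$, where $r=r(j,\tau,0)$;
\item\label{req:spoil} $\bv{f_r(z_\xi)=0}^i\mathbin{\triangle}\bv{f_r(\tau)=0}^j$, where $r=r(j,\tau,1)$;
\item\label{req:top} $\bv{f_{r_*}(z_\xi)\in X}^i$, where $X\in Z$.
\end{enumerate}

We claim that the requirements have the finite intersection property. Take finitely many of them. Let $J\subseteq I$ and $\xi_1<\dots<\xi_l$ be the indices and ordinals they involve, and let $T_s$ be the set of names $\tau$ occurring with $\xi_s$. Choose $x<\omega$ belonging to all the sets $X$ involved. Choose $N_0>x+1$ so large that the reals $r$ involved have distinct restrictions to $N_0$, and apply (S1).

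Start with $p_i\in P_0$ for each $i\in J$. At step $s$, we extend each $p_i$ from $P_{s-1}$ to $P_s$ as follows. First, for $j\in J\setminus C(\xi_s)$, use (a) to make $p_j$ decide every $\tau\in T_s$, with value $n_{j,\tau}<N_s$. Next, let $i\in J\cap C(\xi_s)$. A requirement with parameters $\xi_s$ and $i$ will be met once $f_r(z_{\xi_s})$ is given the right value on coordinate $i$. For \eqref{req:copy}, this value is $n_{j,\tau}$. For \eqref{req:spoil}, it is $1$ if $f_r(n_{j,\tau})=0$ and $0$ otherwise. For \eqref{req:top}, it is $x$. These values are less than $N_s$, and no real $r$ is assigned two of them. By \eqref{eq:indep}, they are all attained at a single $m<K(N_s)$, and we use (b) to extend $p_i$ below $\bv{z_{\xi_s}=m}$. After step $l$ we have a box below all the given requirements, which proves the claim.

Let $W$ be an ultrafilter on $\D$ containing the requirements. Given distinct $i,j\in I$, choose $n$ with $i\in C_n$ and $j\notin C_n$. By (S2), every name lies in $\T_\xi$ for some $\xi\in\Lambda_n$, so \eqref{req:copy} shows that $W$ is a coupling.

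Suppose now that $v\in W_j$ and that $h\colon\B\to\B\rest v$ is a complete homomorphism. Take $\xi\in\Lambda_n$ such that $\tau=h(z_\xi)$ belongs to $\T_\xi$. Let $r=r(j,\tau,1)$ and $b=\bv{f_r(z_\xi)=0}$, so that $h(b)=v\wedge\bv{f_r(\tau)=0}$. By \eqref{req:spoil}, exactly one of $b\in W_i$ and $h(b)\in W_j$ holds. Hence $W_i\nleq_\mathrm{M}W_j$.

Lastly, for $\xi\in\Lambda_n$ the map $X\mapsto\bv{f_{r_*}(z_\xi)\in X}$ is a complete homomorphism $\mathcal{P}(\omega)\to\B$. By \eqref{req:top}, the preimage of $W_i$ under this map is $Z$. It therefore carries a family witnessing the Tukey-maximality of $Z$ to one witnessing that of $W_i$.
\end{proof}

We shall produce schedules in two situations. The first is modelled on the algebras for which Balcar and Simon \cite{bs} found discretely untouchable ultrafilters.

\begin{definition}
We call $\B$ \emph{stratified} if it is the union of an increasing chain $\langle E_\xi\mid\xi<\lambda\rangle$ of subalgebras, where $\lambda$ is regular and uncountable and each $E_\xi$ is split by some element of $\B$.
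\end{definition}

The subalgebras are not required to be complete. Every countable subset of $\B$ lies in one of them, so Lemma \ref{lem:free} gives a free name over each $E_\xi$. After passing to a cofinal subchain, we may and always do assume that
\begin{equation}\label{eq:y}
y_\xi\text{ is a name free over }E_\xi\text{, and }\bv{y_\xi=m}\in E_{\xi+1}\text{ for all }m<\omega.
\end{equation}

\begin{lemma}\label{lem:examples}
The following algebras are stratified:
\begin{enumerate}
\item the random algebra $\B_\omega$;
\item every $\B$ such that $\B\rest b$ has $\pi$-weight $\aleph_1$ for all $b\in\B^+$;
\item the algebras $\C_\kappa$ and $\B_\kappa$ adding $\kappa$ Cohen or random reals, for uncountable $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $\B$ has $\pi$-weight $\mu$, where $\cf(\mu)>\omega$, and that every subset of size less than $\mu$ is split. Write a dense subalgebra as the increasing union of subalgebras $A_\xi$ of size less than $\mu$, for $\xi<\cf(\mu)$. Let $E_\xi$ be the set of $b$ such that both $b$ and $\neg b$ are suprema of subsets of $A_\xi$. This is a subalgebra in which $A_\xi$ is dense, so it is split. By the c.c.c., $\B=\bigcup_\xi E_\xi$.

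Since $\cof(\Null)$ has uncountable cofinality, (1) now follows from Proposition \ref{prop:burke}.

For (2), we have to split a countable set $\{d_n\mid n<\omega\}\subseteq\B^+$. We choose disjoint non-zero $a_n\le d_n$ recursively, making sure that $r_n=\neg\bigvee_{k<n}a_k$ meets every $d_m$. The countable set $\{d_m\wedge r_n\mid m<\omega\}$ is not dense below $d_n\wedge r_n$. So some non-zero $a_n\le d_n\wedge r_n$ lies above none of its members, and the recursion continues. Now divide each $a_n$ into two non-zero parts. The supremum of the first parts splits the given set.

For (3), write $\kappa$ as an increasing union of proper subsets $X_\xi$, for $\xi<\omega_1$, and let $E_\xi$ consist of the elements depending only on coordinates in $X_\xi$. Any other coordinate splits $E_\xi$, and every element depends on countably many coordinates.
\end{proof}

The following argument reads a name along a ladder in order to anticipate every homomorphism, an idea familiar from Shelah's black boxes \cite{shelah:bb}.

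\begin{lemma}\label{lem:strat}
Every stratified algebra has a schedule.
\end{lemma}
\begin{proof}
Take $E_\xi$ and $y_\xi$ as in \eqref{eq:y}. We may assume that $E_0$ includes an infinite maximal antichain $\{e_n\mid n<\omega\}$ of $\B$. Let $\Lambda=\{\delta<\lambda\mid\cf(\delta)=\omega\}$, partitioned into stationary sets $\Lambda_n$. For $\delta\in\Lambda$, fix an increasing sequence $\langle\delta(n)\mid n<\omega\rangle$ cofinal in $\delta$, and put
\[
z_\delta=\sum_ne_ny_{\delta(n)},\qquad E_{<\delta}=\bigcup_{\xi<\delta}E_\xi.
\]
Let $\T_\delta$ be the set of names $\tau$ such that every non-zero member of $E_{<\delta}$ has an extension in $E_{<\delta}$ deciding $\tau$.

To check (S1), let $\delta_1<\dots<\delta_l$ be in $\Lambda$. Choose $n$ such that $\delta_s(n)\ge\delta_{s-1}$ for $1<s\le l$. Let $P_0=\{e_n\}$, let $P_s$ be the set of non-zero members of $E_{<\delta_s}$ below $e_n$, and let $N_s=\omega$. Then (a) holds by the definition of $\T_{\delta_s}$. For (b), any $p\in P_{s-1}$ belongs to $E_{\delta_s(n)}$. Hence $p\wedge\bv{y_{\delta_s(n)}=m}$ is a member of $P_s$, and it lies below $\bv{z_{\delta_s}=m}$.

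As for (S2), a name $\tau$ belongs to $\T_\delta$ as soon as all the elements $\bv{\tau=m}$ lie in $E_{<\delta}$, which is the case for all large $\delta$. Let $h\colon\B\to\B\rest v$ be a complete homomorphism. There is a club of $\delta<\lambda$ such that $v\in E_{<\delta}$ and
\[
h(e_n\wedge\bv{y_\xi=m})\in E_{<\delta}\quad\text{for all }\xi<\delta\text{ and }n,m<\omega.
\]
This club meets every piece of the partition of $\Lambda$. If $\delta\in\Lambda$ belongs to it, then $\neg v$ and the elements $h(e_n\wedge\bv{y_{\delta(n)}=m})$ lie in $E_{<\delta}$ and have supremum $1$. Each non-zero one decides $h(z_\delta)$. Therefore $h(z_\delta)\in\T_\delta$.
\end{proof}

The Cohen algebra is not stratified, since it has a countable dense subset. Here we rank names by the growth of the search needed to decide them. The ranks form a sequence of length $\dd$ which increases modulo a filter, as in Canjar \cite{canjar}.

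Fix an increasing sequence $\langle D_N\mid N<\omega\rangle$ of finite subalgebras of $\C_\omega$ with dense union, and for each $N$ a name $y_N$ free over $D_N$. This notation will be used again in Section \ref{sec:tukey}.

\begin{lemma}\label{lem:cohen}
The Cohen algebra has a schedule.
\end{lemma}
\begin{proof}
We may assume that there is an infinite maximal antichain $\{e_n\mid n<\omega\}$ with $e_n\in D_n$. Call $g\colon\omega\to\omega$ \emph{fast} if it is increasing and $g(N)>N$ for all $N$. For fast $\varphi$, let $z[\varphi]=\sum_ne_ny_{\varphi(n)}$.

A fast function $g$ is a \emph{modulus} for a name $\tau$ if, for every $N$, each non-zero $p\in D_N$ has an extension in $D_{g(N)}$ deciding $\tau$ with value less than $g(N)$. It is a \emph{modulus} for a complete homomorphism $h\colon\C_\omega\to\C_\omega\rest v$ if, for every $N$, each non-zero $p\in D_N$ has
\begin{itemize}
\item an extension in $D_{g(N)}$ below $\neg v$ or below $h(e_n)$ for some $n<g(N)$;
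\item for each $k\le N$, an extension in $D_{g(N)}$ deciding $h(y_k)$ with value less than $g(N)$.
\end{itemize}
Since the $D_N$ are finite, every name and every complete homomorphism has a modulus. Any fast function which is pointwise above a modulus is again one.

Observe that if $g$ is a modulus for $h$ and $\varphi$ is fast, then $g\circ\varphi\circ g$ is a modulus for the name $h(z[\varphi])$. Indeed, extend a given $p\in D_N$ to $p'\in D_{g(N)}$ as in the first clause. If $p'\le\neg v$, it decides $h(z[\varphi])$ with value $0$. Otherwise $p'\le h(e_n)$ with $n<g(N)$. Then the second clause, applied at $\varphi(g(N))$ with $k=\varphi(n)$, gives an extension deciding $h(y_{\varphi(n)})$, and hence $h(z[\varphi])$, within the required bounds.

Let $\Lambda=\dd$, partitioned into sets $\Lambda_n$ of size $\dd$. Choose fast functions $g_\xi$ so that, for each $n$, every function in ${}^\omega\omega$ is pointwise below $g_\xi$ for some $\xi\in\Lambda_n$. By recursion on $\xi<\dd$ we define functions $\varphi_\xi$ and $\psi_\xi$, with $\varphi_\xi$ fast, in such a way that every finite intersection of the sets
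\[
A_{\eta\xi}=\{n<\omega\mid\psi_\eta(n)\le\varphi_\xi(n)\}\qquad(\eta<\xi)
\]
is infinite.

At stage $\xi$, consider all pairs $(A,\psi)$, where $A$ is a finite intersection of previously defined sets and $\psi$ is the maximum of finitely many $\psi_\eta$ with $\eta<\xi$. There are fewer than $\dd$ such pairs. So there is a fast $\varphi_\xi$ such that, for each of them, $\varphi_\xi(k)>\psi(\min(A\setminus k))$ for infinitely many $k$. As $\varphi_\xi$ is increasing, $\varphi_\xi(n)>\psi(n)$ for infinitely many $n\in A$, which preserves the inductive hypothesis. Now let
\[
G_\xi=g_\xi\circ\varphi_\xi\circ g_\xi,\qquad N_\xi(n)=G_\xi^{\,n}(\varphi_\xi(n)),
\]
where the exponent denotes iteration. Choose $\psi_\xi(n)\ge N_\xi(n)$ so large that every non-zero $p\in D_{\varphi_\xi(n)}$ has, for each $m<K(N_\xi(n))$, an extension in $D_{\psi_\xi(n)}$ below $\bv{y_{\varphi_\xi(n)}=m}$. This is possible because $y_{\varphi_\xi(n)}$ is free over the finite set $D_{\varphi_\xi(n)}$.

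Let $z_\xi=z[\varphi_\xi]$, and let $\T_\xi$ be the set of names with modulus $G_\xi$. Condition (S2) follows from $g_\xi\le G_\xi$ and the observation above. For (S1), choose $n\in\bigcap_{1<s\le l}A_{\xi_{s-1}\xi_s}$ larger than $N_0$ and every $|T_s|$. Let $P_0=\{e_n\}$, let $P_s$ be the set of non-zero members of $D_{\psi_{\xi_s}(n)}$ below $e_n$, and let $N_s=N_{\xi_s}(n)$. By the choice of $n$, we have $P_{s-1}\subseteq D_{\varphi_{\xi_s}(n)}$. Deciding the names in $T_s$ one after another takes at most $n$ applications of the modulus $G_{\xi_s}$, which gives (a). The choice of $\psi_{\xi_s}(n)$ gives (b).
\end{proof}

\begin{theorem}\label{thm:m}
Let $\B$ be one of the following:
\begin{itemize}
\item a non-atomic complete c.c.c.\ algebra of $\pi$-weight at most $\aleph_1$, for instance the Cohen algebra;
\item a stratified algebra of size $\cc$, for instance the random algebra, or $\C_\kappa$ or $\B_\kappa$ with $\aleph_1\le\kappa\le\cc$.
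\end{itemize}
Then there are Tukey-maximal ultrafilters $\langle U_i\mid i\in I\rangle$ on $\B$ such that $U_i\cong U_j$ and $U_i\nleq_\mathrm{M}U_j$ whenever $i\ne j$. In particular, they are pairwise JPR-equivalent, Tukey-equivalent, and M-incomparable.
\end{theorem}
\begin{proof}
For the Cohen algebra and for stratified algebras, combine Lemmas \ref{lem:strat} and \ref{lem:cohen} with Proposition \ref{prop:schedule} and Lemmas \ref{lem:coupling} and \ref{lem:jpr}.

Suppose $\B$ is non-atomic of $\pi$-weight at most $\aleph_1$, so that $|\B|=\cc$. There is $b\in\B^+$ such that $\B\rest b$ is atomless, and either has countable $\pi$-weight or has $\pi$-weight $\aleph_1$ below every non-zero element. Thus $\B\rest b$ is the Cohen algebra or, by Lemma \ref{lem:examples}, is stratified. Take suitable ultrafilters on $\B\rest b$, and let $U_i$ be the ultrafilters they generate on $\B$. This changes neither the Boolean ultrapowers nor Tukey-maximality. If $h$ witnessed $U_i\le_\mathrm{M}U_j$, then $a\mapsto h(a)\wedge b$ would be a complete homomorphism $\B\rest b\to\B\rest(h(b)\wedge b)$ witnessing the same relation between the original ultrafilters.
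\end{proof}

The algebras in \cite[Theorem 4.6]{bp:ord} have size $\aleph_1$, so they all fall under the first case.

\begin{remark}
The number of ultrafilters cannot be increased in ZFC. In the Sacks model over GCH, the $\aleph_1$ maximal antichains of ${}^{<\omega}\omega$ from the ground model suffice to refine every member of $\Part(\C_\omega)$. Given $V$, an ultrafilter $U\le_\mathrm{JPR}V$ is determined by the functions $f_A$ for these antichains. Hence each JPR-class on $\C_\omega$ has at most $\cc^{\aleph_1}=\cc$ members in that model.
\end{remark}

\begin{question}
Does every atomless complete c.c.c.\ Boolean algebra of size $\cc$ carry two M-incomparable ultrafilters with the same Boolean ultrapowers?
\end{question}

\section{Tukey-incomparable ultrafilters from $\dd=\cc$}\label{sec:tukey}

In this section, $\B$ is either $\C_\omega$ or $\B_\omega$. To separate the Tukey types within a coupling, we first reduce the number of possible reductions to $\cc$. For this purpose \cite{bp:ord} uses the coherent $P$-ultrafilters of Star\'y \cite{stary}. We use instead an order-theoretic form of the basic orders of Solecki and Todor\v{c}evi\'c \cite{st} (see also \cite{dt}), which treats both algebras at once. As usual, $\liminf_kv_k=\bigvee_m\bigwedge_{k\ge m}v_k$.

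\begin{definition}
An ultrafilter $V$ on $\B$ is \emph{basic} if, whenever $v_k\in V$ for all $k<\omega$ and $\liminf_kv_k\in V$, there is an infinite $X\subseteq\omega$ with $\bigwedge_{k\in X}v_k\in V$.
\end{definition}

For a sequence $s=\langle(u_k,v_k)\mid k<\omega\rangle$ in $\B\times\B$, define $G_s\colon\B\to\B$ by
\[
G_s(v)=\bigwedge\{u_k\mid v\le v_k\}.
\]

\begin{lemma}\label{lem:canon}
If $V$ is basic and $U\le_\mathrm{T}V$, then there is $s$ such that $G_s[V]\subseteq U$ and every member of $U$ lies above a member of $G_s[V]$.
\end{lemma}
\begin{proof}
We equip $\B$ with a separable metrizable topology in which every convergent sequence $b_n\to b$ has a subsequence satisfying
\begin{equation}\label{eq:conv}
b\le\liminf_nb_n,\qquad\bigwedge_{n\in X}b_n\le b\ \text{ for all infinite }X.
\end{equation}
On $\B_\omega$, use the measure metric and take a subsequence whose distances from $b$ are summable. On $\C_\omega$, let $D=\bigcup_ND_N$ and identify $b$ with $\{d\in D\mid d\le b\}$, a point of the Cantor space $\mathcal{P}(D)$. Then $b_n\to b$ means that, for each $d\in D$, eventually $d\le b_n\iff d\le b$, and \eqref{eq:conv} follows by density. In both cases, \eqref{eq:conv} passes to further subsequences.

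Let $f$ and $g$ witness $U\le_\mathrm{T}V$, and let $s=\langle(u_k,v_k)\mid k<\omega\rangle$ list a countable dense subset of the graph of $f$. If $v\in V$ and $v\le v_k=f(u_k)$, then $g(v)\le u_k$. Hence $G_s(v)\ge g(v)$, so $G_s(v)\in U$.

Given $u\in U$, choose indices $k_n$, possibly with repetitions, such that $(u_{k_n},v_{k_n})$ converges to $(u,f(u))$ and both coordinates satisfy \eqref{eq:conv}. Then $\liminf_nv_{k_n}\ge f(u)\in V$. Since $V$ is basic, $v=\bigwedge_{n\in X}v_{k_n}\in V$ for some infinite $X$. Finally, $G_s(v)\le\bigwedge_{n\in X}u_{k_n}\le u$.
\end{proof}

The next two lemmas supply the steps of the recursion. Filters are understood to be proper, and $\cof(F)$ is the least size of a base for $F$. An element is \emph{$F$-positive} if it meets every member of $F$. The first lemma is an adaptation of Ketonen's argument \cite{ketonen}.

\begin{lemma}\label{lem:basic}
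Let $F$ be a filter on $\D$ with $\cof(F)<\dd$, and let $j\in I$. If $F$ contains $v_k^j$ for all $k<\omega$, as well as $(\liminf_kv_k)^j$, then $(\bigwedge_{k\in X}v_k)^j$ is $F$-positive for some infinite $X$.
\end{lemma}
\begin{proof}
Fix a base of size less than $\dd$. For each $a$ in the base and each $m$, the element $a\wedge\bigwedge_{k\le m}v_k^j$ belongs to $F$, so it meets $(\liminf_kv_k)^j$. Hence there is $g_a(m)>m$ such that
\[
a\wedge\bigwedge_{k\le m}v_k^j\wedge\bigwedge_{k\ge g_a(m)}v_k^j>0.
\]
Choose an infinite $X$ whose increasing enumeration is not dominated by any of the functions $n\mapsto g_a^{\,n+1}(0)$. For each $a$, the set $X$ must then miss one of the open intervals $(m,g_a(m))$ with $m=g_a^{\,n}(0)$. It follows that $a$ meets $\bigwedge_{k\in X}v_k^j$.
\end{proof}

\begin{lemma}\label{lem:room}
Let $F$ be a filter on $\D$ with $\cof(F)<\dd$, and let $i\in I$. There are a filter $F'\supseteq F$ with $\cof(F')\le\cof(F)$ and a name $z$ such that, for all $j\ne i$:
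\begin{enumerate}
\item\label{room:one} if $v^j$ is $F'$-positive, then so is $v^j\wedge\bv{z=m}^i$ for every $m<\omega$;
\item\label{room:two} $\bv{z^i=\tau^j}$ is $F'$-positive for every name $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be a base for $F$ of least size. We first find a set $E\subseteq\B^+$ and a name $z$ free over $E$ such that each $a\in H$ lies above a box $p$ with $p_i\in E$.

If $\B=\B_\omega$, choose one box below each $a\in H$, and let $E$ be the set of their $i$-th coordinates. Since $|E|<\dd\le\cof(\Null)$, Proposition \ref{prop:burke} and Lemma \ref{lem:free} give $z$.

If $\B=\C_\omega$, extend $F$ to an ultrafilter $W$. As $\B$ is atomless, there is a maximal antichain $\{e_n\mid n<\omega\}$ disjoint from $W_i$. Each $a\in H$ then meets $e_n^i$ for infinitely many $n$. Let $g_a(k)$ be the least $N$ such that $a$ lies above a box $p$ with $p_i\in D_N$ and $p_i\le e_n$ for some $n\ge k$. Choose an increasing $\varphi$ which is not dominated by any $g_a$. Then
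\[
E=\bigcup_{n<\omega}\{d\in D_{\varphi(n)}\mid 0<d\le e_n\}\qquad\text{and}\qquad z=\sum_ne_ny_{\varphi(n)}
\]
are as required.

In either case, for $a\in H$ let $a'$ be the supremum of all boxes $p\le a$ with $p_i\in E$. Then $0<a'\le a$, and $a\mapsto a'$ preserves order. So the elements $a'$ form a base for a filter $F'\supseteq F$. If $a'$ meets $v^j$, then one of the boxes $p$ defining $a'$ does. As $z$ is free over $E$ and $j\ne i$, we get $p\wedge v^j\wedge\bv{z=m}^i>0$. This proves \eqref{room:one}. For \eqref{room:two}, apply the same observation to $v=\bv{\tau=m}$, choosing $m$ so that $a'$ meets $v^j$.
\end{proof}

\begin{theorem}\label{thm:tukey}
Assume $\dd=\cc$, and let $\B$ be the Cohen or the random algebra. Then there are ultrafilters $\langle U_i\mid i\in I\rangle$ on $\B$ such that $U_i\cong U_j$ and $U_i\nleq_\mathrm{T}U_j$ whenever $i\ne j$. In particular, they are pairwise JPR-equivalent and Tukey-incomparable.
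\end{theorem}
\begin{proof}
We build an increasing sequence $\langle F_\alpha\mid\alpha<\cc\rangle$ of filters on $\D$ with $\cof(F_\alpha)\le|\alpha|+\aleph_0$, starting from $\{1\}$ and taking unions at limits. There are $\cc$ tasks of the three kinds below, and we treat one at each successor step.

\emph{A name $\tau$ and distinct $i,j\in I$.} Apply Lemma \ref{lem:room} to $F_\alpha$ and $i$, and let $F_{\alpha+1}$ be generated by $F'$ and $\bv{z^i=\tau^j}$.

\emph{A sequence $\langle v_k\mid k<\omega\rangle$ in $\B$ and $j\in I$.} If one of the elements $v_k^j$ or $(\liminf_kv_k)^j$ does not belong to $F_\alpha$, add its complement. Otherwise, add the element given by Lemma \ref{lem:basic}.

\emph{A sequence $s$ in $\B\times\B$ and distinct $i,j\in I$.} Apply Lemma \ref{lem:room} to $F_\alpha$ and $i$, and let $b=\bv{z=0}$. If there is $v\in\B$ such that $v^j$ is $F'$-positive and $G_s(v)\wedge b=0$, add $v^j\wedge b^i$ to $F'$. If there is none, add $(\neg b)^i$ to $F'$. In both cases the new element is $F'$-positive, by Lemma \ref{lem:room}\eqref{room:one}.

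Let $W$ be an ultrafilter extending all the $F_\alpha$, and let $U_i=W_i$. The tasks of the first kind make $W$ a coupling, so $U_i\cong U_j$. Those of the second kind make each $U_j$ basic.

Suppose that $U_i\le_\mathrm{T}U_j$ with $i\ne j$. Take $s$ from Lemma \ref{lem:canon}, and consider the step at which $s$, $i$, and $j$ were treated. In the first case, $v\in U_j$ and $b\in U_i$, so $G_s(v)\notin U_i$. In the second case, $\neg b\in U_i$, but no $v\in U_j$ satisfies $G_s(v)\le\neg b$, because $v^j$ is $F'$-positive for all such $v$. Either case contradicts the choice of $s$.
\end{proof}

None of these ultrafilters is Tukey-maximal. Thus $\dd=\cc$ can replace $\Diamond$ as a hypothesis for the existence of a non-maximal ultrafilter on the random algebra \cite[Section 5]{bp:comb}.

\begin{remark}
Unlike Theorem \ref{thm:m}, this result needs a hypothesis beyond ZFC. Cancino-Manr\'iquez and Zapletal \cite{cz} constructed a model in which all non-principal ultrafilters over $\omega$ are Tukey-maximal. Every ultrafilter on $\C_\omega$ or $\B_\omega$ induces a non-principal ultrafilter on some maximal antichain, so in their model it is Tukey-maximal too.
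\end{remark}

\section{Keisler-Shelah ultrafilters}\label{sec:ks}

Free names can also carry the moves of a back-and-forth game. This time a single copy of $\B$ is enough. The following lemma says that every name can be answered after its value is known.

\begin{lemma}\label{lem:reply}
Let $\B$ be the Cohen algebra or a stratified algebra. One can assign to each name $\tau$ a name $\tau^*$, and to each finite set $T$ of names a set $P(T)\subseteq\B^+$ containing $1$, with the following property. If $T\ne\emptyset$ and $p\in P(T)$, then there are a non-empty $T'\subseteq T$ and an extension $q$ of $p$ such that
\begin{itemize}
\item $q$ decides every name in $T'$;
\item for each $m<\omega$, some extension of $q$ in $P(T\setminus T')$ lies below $\bv{\tau^*=m}$ for all $\tau\in T'$.
\end{itemize}
\end{lemma}
\begin{proof}
Regard ${}^{<\omega}\omega$ as a dense subset of $\C_\omega$. The sequences of minimal length on their branch which decide $\tau$ form a maximal antichain. Let $\bv{\tau^*=m}$ be the supremum of the sequences $t^\frown m$, for $t$ in this antichain. Let $P(T)$ be the set of sequences no proper initial segment of which decides a member of $T$. Given $p\in P(T)$, take a longer sequence deciding some member of $T$, and let $q$ be its shortest initial segment which does so. Then $q$ extends $p$. Let $T'$ be the set of members of $T$ decided by $q$. For each $m$, the sequence $q^\frown m$ is as required.

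If $\B$ is stratified, use the notation of \eqref{eq:y}. Let the \emph{rank} of $\tau$ be the least $\xi$ such that $E_\xi$ contains every $\bv{\tau=m}$, and let $\tau^*=y_\xi$ for this $\xi$. Let $P(\emptyset)=\B^+$. For $T\ne\emptyset$, let $P(T)=E_\xi\setminus\{0\}$, where $\xi$ is the least rank of a member of $T$. Let $T'$ consist of the members of rank $\xi$. Any $p\in P(T)$ has an extension $q\in E_\xi$ deciding them, and $q\wedge\bv{y_\xi=m}$ is a non-zero member of $E_{\xi+1}$, hence of $P(T\setminus T')$.
\end{proof}

\begin{theorem}\label{thm:ks}
Let $\B$ be the Cohen algebra or a stratified algebra of size $\cc$, such as the random algebra. There is an ultrafilter $U$ on $\B$ such that, for all countable structures $\M$ and $\N$ in the same countable language,
\[
\M\equiv\N\iff\M^\B/U\text{ is isomorphic to }\N^\B/U.
\]
\end{theorem}
\begin{proof}
The implication from right to left holds for every $U$, since a Boolean ultrapower is an elementary extension \cite{mansfield}. For the converse, finite structures present no difficulty, and functions may be replaced by their graphs. So it suffices to consider the $\cc$ pairs $\pi=(\M,\N)$ of elementarily equivalent relational structures with universe $\omega$, whose symbols come from a fixed countable supply.

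Choose pairwise distinct reals $r(\pi,\tau,\varepsilon)$, where $\tau$ is a name and $\varepsilon<2$. The \emph{moves} of $\pi$ are the pairs of names
\[
\bigl(\tau,f_{r(\pi,\tau,0)}(\tau^*)\bigr)\qquad\text{and}\qquad\bigl(f_{r(\pi,\tau,1)}(\tau^*),\tau\bigr).
\]
For each $\pi$, each atomic formula $\varphi$, and all moves $(\sigma_1,\sigma'_1),\dots,(\sigma_n,\sigma'_n)$ of $\pi$, consider the element
\begin{equation}\label{eq:ks}
\neg\bigl(\bv{\M\models\varphi(\sigma_1,\dots,\sigma_n)}\mathbin{\triangle}\bv{\N\models\varphi(\sigma'_1,\dots,\sigma'_n)}\bigr).
\end{equation}

We show that these elements have the finite intersection property. Finitely many of them involve finitely many pairs $\pi$, finitely many relation symbols, and the moves arising from a finite set $T$ of names. For each of these pairs, fix a winning strategy for the second player in the Ehrenfeucht-Fra\"iss\'e game of length $2|T|$ for the relevant finite language.

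Starting from $p=1$, apply Lemma \ref{lem:reply} to obtain $q$ and $T'$. For each $\tau\in T'$ and each $\pi$, let the first player play the value which $q$ gives to $\tau$, once in $\M$ and once in $\N$. By \eqref{eq:indep}, there is $m$ such that $f_{r(\pi,\tau,0)}(m)$ and $f_{r(\pi,\tau,1)}(m)$ are the respective replies of the strategy, for all these $\tau$ and $\pi$ simultaneously. Pass to the extension of $q$ in $P(T\setminus T')$ corresponding to $m$, and repeat with $T\setminus T'$. When $T$ is exhausted, we have a non-zero element deciding all the moves in question. For each $\pi$, their values form a partial isomorphism for the finite language. This element therefore lies below the given instances of \eqref{eq:ks}.

Let $U$ be an ultrafilter containing all the elements \eqref{eq:ks}. The moves of $\pi$ induce a relation between $\M^\B/U$ and $\N^\B/U$ whose domain and range are the entire structures. It preserves and reflects all atomic formulas, including equality, so it is an isomorphism.
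\end{proof}

\begin{remark}
Some restriction on the size of the structures is necessary. By the c.c.c., a linear order of uncountable cofinality is cofinal in each of its Boolean ultrapowers by $\B$. Hence two dense linear orders without endpoints, of cofinalities $\omega_1$ and $\omega_2$, never have isomorphic ones.
\end{remark}

\begin{question}
Does the conclusion of Theorem \ref{thm:ks} hold for every atomless complete c.c.c.\ Boolean algebra?
\end{question}

\begin{thebibliography}{99}
\bibitem{bs} B. Balcar and P. Simon, \emph{On minimal $\pi$-character of points in extremally disconnected compact spaces}, Topology Appl. \textbf{41} (1991), 133--145.
\bibitem{blass} A. Blass, \emph{Orderings of ultrafilters}, Ph.D. thesis, Harvard University, 1970.
\bibitem{bp:comb} J. Brendle and F. Parente, \emph{Combinatorics of ultrafilters on Cohen and random algebras}, arXiv:2009.11530.
\bibitem{bp:ord} J. Brendle and F. Parente, \emph{Orderings of ultrafilters on Boolean algebras}, arXiv:2107.01447.
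\bibitem{burke} M. R. Burke, \emph{Weakly dense subsets of the measure algebra}, Proc. Amer. Math. Soc. \textbf{106} (1989), 867--874.
\bibitem{cz} J. Cancino-Manr\'iquez and J. Zapletal, \emph{On the Isbell problem}, arXiv:2410.08699.
\bibitem{canjar} R. M. Canjar, \emph{Cofinalities of countable ultraproducts: the main theorem}, Notre Dame J. Formal Logic \textbf{30} (1989), 539--542.
\bibitem{ckp} J. Cicho\'n, A. Kamburelis, and J. Pawlikowski, \emph{On dense subsets of the measure algebra}, Proc. Amer. Math. Soc. \textbf{94} (1985), 142--146.
\bibitem{dt} N. Dobrinen and S. Todor\v{c}evi\'c, \emph{Tukey types of ultrafilters}, Illinois J. Math. \textbf{55} (2011), 907--951.
\bibitem{ek} R. Engelking and M. Kar{\l}owicz, \emph{Some theorems of set theory and their topological consequences}, Fund. Math. \textbf{57} (1965), 275--285.
\bibitem{gs} M. Golshani and S. Shelah, \emph{The Keisler-Shelah isomorphism theorem and the continuum hypothesis}, arXiv:2108.03977.
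\bibitem{goto} T. Goto, \emph{Keisler's theorem and cardinal invariants}, arXiv:2109.04438.
\bibitem{isbell} J. R. Isbell, \emph{The category of cofinal types. II}, Trans. Amer. Math. Soc. \textbf{116} (1965), 394--416.
\bibitem{jpr} P. Jipsen, A. Pinus, and H. Rose, \emph{Rudin-Keisler posets of complete Boolean algebras}, MLQ Math. Log. Q. \textbf{47} (2001), 447--454.
\bibitem{keisler} H. J. Keisler, \emph{Ultraproducts and elementary classes}, Indag. Math. \textbf{23} (1961), 477--495.
\bibitem{ketonen} J. Ketonen, \emph{On the existence of $P$-points in the Stone-\v{C}ech compactification of integers}, Fund. Math. \textbf{92} (1976), 91--94.
\bibitem{kunen} K. Kunen, \emph{Ultrafilters and independent sets}, Trans. Amer. Math. Soc. \textbf{172} (1972), 299--306.
\bibitem{mansfield} R. Mansfield, \emph{The theory of Boolean ultrapowers}, Ann. Math. Logic \textbf{2} (1971), 297--323.
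\bibitem{murakami} M. Murakami, \emph{Standardization principle of nonstandard universes}, J. Symbolic Logic \textbf{64} (1999), 1645--1655.
\bibitem{shelah:iso} S. Shelah, \emph{Every two elementarily equivalent models have isomorphic ultrapowers}, Israel J. Math. \textbf{10} (1971), 224--233.
\bibitem{shelah:vive} S. Shelah, \emph{Vive la diff\'erence I: Nonisomorphism of ultrapowers of countable models}, arXiv:math/9201245.
\bibitem{shelah:bb} S. Shelah, \emph{Black boxes}, arXiv:0812.0656.
\bibitem{st} S. Solecki and S. Todor\v{c}evi\'c, \emph{Cofinal types of topological directed orders}, Ann. Inst. Fourier \textbf{54} (2004), 1877--1911.
\bibitem{stary} J. Star\'y, \emph{Coherent ultrafilters and nonhomogeneity}, Comment. Math. Univ. Carolin. \textbf{56} (2015), 257--264.
\end{thebibliography}

\end{document}
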